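# Threshold spectral weight of the single-hole $t$–$J$ model: suppression beyond the polaron area law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a bound on the spectral function $A({\bf k},\omega)$ of one hole in the isotropic square-lattice $t$–$J$ model. It holds for small $J/t$, at every momentum, uniformly in the lattice size. The weight within $\eta\sqrt{Jt}$ of the top of the spectrum is at most $\exp[-c\,(t/J)^{1/2}\eta^{-1/2}/\ln(1/\eta)]$ for $(J/t)^{1/36}\le\eta\le\eta_0$. In particular the quasiparticle weight is below $\exp[-(t/J)^{0.51}]$. It therefore vanishes faster than any power of $J/t$, and faster than any exponential of the area of the ferromagnetic polaron. The extra suppression comes from spin conservation.

---

The standard strong-coupling description of a hole in a Mott antiferromagnet is the $t$–$J$ Hamiltonian

$$
{\cal H}=-t\sum_{\langle xy\rangle\sigma}(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+{\rm H.c.})+J\sum_{\langle xy\rangle}\Big({\bf S}_x\cdot{\bf S}_y-\frac14n_xn_y\Big),\tag{1}
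$$

with double occupancy excluded. We place it on a torus of $N=L^2$ sites, $L$ even. The half-filled ground state $\Omega$ is then unique [1], and photoemission measures

$$
A({\bf k},\omega)=\sum_n|\langle\psi_n^{N-1}|\tilde c_{{\bf k}\sigma}|\Omega\rangle|^2\,\delta(\omega-E_0^N+E_n^{N-1}).\tag{2}
$$

This measure has mass $1/2$ and lies below the threshold $\omega_0=E_0^N-E_0^{N-1}$. The quasiparticle weight $Z_{\bf k}$ is twice the weight of the lowest one-hole level in the corresponding momentum sector.

Leung and Gooding [2] computed (2) on 32 sites and fitted the quasiparticle weight to a power law in $J$, leaving the large-$N$ limit open. Monte Carlo studies of larger lattices find a sharp lowest peak at intermediate $J/t$ [3,4], and the self-consistent Born approximation gives $Z\propto J^{2/3}$ at small $J$ [5]. For very small $J$, however, the hole should polarize a droplet around itself [6]. White and Affleck [7] observed this numerically, and estimated an area proportional to $(t/J)^{1/2}$ and an energy $-4t+9.2\sqrt{Jt}$.

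The droplet picture suggests an area law, $Z\sim\exp[-c(t/J)^{1/2}]$, because a Néel product state on $n$ sites has weight about $2^{-n}$ in the multiplet of maximal spin. Polarized regions are known to be rarer than this in quantum antiferromagnetic ground states [8]. That static fact does not bound (2), since the hole rearranges the spins.

In this paper we show that the area law itself overestimates the weight. *There are constants $c,\eta_0,J_0>0$ such that, for $0<J/t\le J_0$, all even $L\ge(t/J)^2$, all ${\bf k}$, and $(J/t)^{1/36}\le\eta\le\eta_0$,*

$$
\int_{[\omega_0-\eta\sqrt{Jt},\ \omega_0]}A({\bf k},\omega)\,d\omega\le\exp\left[-\frac{c\,(t/J)^{1/2}}{\sqrt\eta\,\ln(1/\eta)}\right].\tag{3}
$$

*The lowest level of every momentum sector lies in the narrowest of these windows, so that*

$$
Z_{\bf k}\le\exp[-(t/J)^{0.51}].\tag{4}
$$

The proof sets two facts against each other. A state near threshold contains a droplet whose spin is not compensated anywhere nearby. Imaginary-time evolution of $\tilde c_{0\sigma}\Omega$ almost never produces such a state. The idea that spreading a conserved charge can dominate a tunneling exponent is familiar from the Coulomb anomaly [9].

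We set $t=1$ and $R=J^{-1/4}$, take $R$ large, and use the scales

$$
\delta=R^{-1/8},\quad \ell\simeq R^{7/10},\quad b=R^{11/10},\quad \nu=R^{-1/3},\quad \rho_0\le\rho\le R^{1/18}.\tag{5}
$$

Here $\ell$ is a multiple of 100 and $\rho_0$ is a large constant. The constants $c,C$ do not depend on $R$, $L$ or $\rho$.

A one-hole state is a family $\psi=(\psi_x)$ of spin states, labelled by the hole position. Let $U_{xy}$ move the spin at $x$ into the hole at $y$. With the usual choice of signs on a bipartite lattice [6], the hopping term plus 4 is the form

$$D(\psi)=\sum_{\langle xy\rangle}\|\psi_x-U_{xy}\psi_y\|^2 .$$

The exchange term is $JH_{\rm ex}$, where $H_{\rm ex}=-\sum_{\langle xy\rangle}p_{xy}$ and $p_{xy}$ projects on the singlet. Let $E_0$ be its lowest eigenvalue at half filling. Filling the hole can only lower $H_{\rm ex}$, so in the one-hole sector

$$
K=D+J(H_{\rm ex}-E_0)\ge D.\tag{6}
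$$

If $e$ is the lowest eigenvalue of $K$, then $K-e$ measures $\omega_0-\omega$.

Until the last step we keep the hole in $\Lambda_*=\{|x|_\infty\le R^6\}$. Since $L\ge R^8$, we may use the coordinates of $\mathbb Z^2$ and tile a large neighborhood of $\Lambda_*$ by $\ell\times\ell$ cells $Q$. We write $Q(x)$ for the cell containing $x$, $Q^\circ$ for the concentric core of side $0.94\ell$, and $Q^+$ for the $5\times5$ block of cells centered on $Q$. For a set of sites $X$, the total spin is ${\bf S}_X$, its quantum number is $S_X$, and $1_X$ projects on the hole being in $X$.

We need three preliminary estimates. The first concerns the exchange energy. Let $H_X$ be the part of $H_{\rm ex}$ inside a square $X$, and $E_X$ its lowest eigenvalue at half filling. By subadditivity $E_X=-\gamma|X|+O(|X|^{1/2})$ for a constant $\gamma>0$. With or without the hole, for disjoint squares $X_i$ and any unit vector ${\bf n}$,

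$$
H_{\rm ex}-E_0\ge\sum_i\big(H_{X_i}-E_{X_i}-C|X_i|^{1/2}\big),\tag{7}
$$

$$
H_X-E_X\ge4({\bf n}\cdot{\bf S}_X)^2/|X|-C|X|^{1/2},\tag{8}
$$

$$
H_X\ge-4\big(|X|/2-S_X\big).\tag{9}
$$

For (7), delete the bonds leaving the squares and bound $E_0$ from above by a product state. For (8) we use Gaussian domination [10]: on an even torus of $N'$ sites, $H_{\rm ex}-4\beta S^z+N'\beta^2$ is at least the ground-state energy, for every real $\beta$. We optimize $\beta$ in each sector of $S^z$. Filling the hole, making the side of $X$ even, and closing $X$ into a torus cost only $O(|X|^{1/2})$. For (9), split the bonds into four matchings. A state with $j$ singlets on one matching has $S_X\le|X|/2-j$.

The second estimate says that a slow hole aligns the spins around it. Let $\bar p(X)$ be the average of $p_{yy'}$ over all pairs of sites in $X$. For a positive function $u$, define

$$
M(\psi)=\sum_x\langle\psi_x|\bar p(Q(x)^+)|\psi_x\rangle,\qquad 
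D_u(\psi)=\sum_{\langle xy\rangle}u_xu_y\Big\|\frac{\psi_x}{u_x}-U_{xy}\frac{\psi_y}{u_y}\Big\|^2 .
$$

If $u$ changes by a bounded factor over distances $O(\ell)$, then

$$
M(\psi)\le C\ell^2D_u(\psi).\tag{10}
$$

We prove this by path comparison [11]. Choose three spins within $O(\ell)$ of the hole. The hole can push a spin one step in a bounded number of moves while avoiding two prescribed sites, since removing three sites from $\mathbb Z^2$ forces only bounded detours. In $O(\ell)$ moves it can therefore bring the three spins to three corners of a plaquette, and itself to the fourth. Circling the plaquette and then retracing those moves permutes the three spins cyclically and restores everything else.

Three spins $1/2$ have no totally antisymmetric state, so this permutation $\pi$ fixes only symmetric states. Hence $\|p_{yy'}\chi_x\|\le\|(1-\pi)\chi_x\|$ for any two of the three sites, where $\chi=\psi/u$. The right side is at most the sum of the $O(\ell)$ differences $\|\chi_z-U_{zz'}\chi_{z'}\|$ along the path. Now square, multiply by $u_x^2$, and sum over $x$ at fixed $y-x$ and $y'-x$, using translates of one path. Each bond occurs $O(\ell)$ times, so the sum is at most $C\ell^2D_u$. Averaging over the two displacements gives (10).

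The identity ${\bf S}_y\cdot{\bf S}_{y'}=\frac14-p_{yy'}$ for occupied sites turns (10) into information on total spins. For $X=Q$ or $Q^\circ$, containing $n_X$ electrons, and for any cell $Q'\subset Q^+$,

$$
\frac{n_X/2-S_X}{|X|}\le C\bar p(Q^+),\qquad 
\frac{|{\bf S}_Q-{\bf S}_{Q'}|^2}{\ell^4}\le C\bar p(Q^+)+C\ell^{-2}.\tag{11}
$$

The third estimate is scalar, and is of the kind used for random walks among traps [12]. Let $\mu=\pi j_0^2$, where $j_0$ is the first zero of the Bessel function of order zero. Put $\kappa=c_0\delta/\ell^2$, with $c_0\le1$ to be fixed below, and note that $\kappa\gg\delta^{-3}R^{-2}$. For finite $G\subset\mathbb Z^2$, the bottom of the spectrum of $-\Delta+\kappa1_{G^c}$ satisfies

$$
\lambda(G)\ge(1-C\delta)\,\frac{\mu}{|G|+\delta R^2}.\tag{12}
$$

To see this, put $V=|G|+\delta R^2$ and let $f\ge0$ be normalized, with energy at most $\mu/V$. Its piecewise linear interpolant $\tilde f$ has the same Dirichlet integral. The squared norm of $\tilde f$ outside the unit squares of $G$ is at most $C/(\kappa V)$. The function $(\tilde f-\delta V^{-1/2})_+$ thus has norm at least $1-C\delta$, and its support has area at most $|G|+C/(\kappa\delta^2)\le V$. The Faber–Krahn inequality says that a planar domain of area $V$ has Dirichlet eigenvalue at least $\mu/V$, which gives (12).

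We now turn to the states near threshold. The area and energy of the droplet of Ref. [7] are

$${\cal V}=(\mu/\gamma)^{1/2}R^2,\qquad e_*=\mu/{\cal V}+J\gamma{\cal V}=2\mu/{\cal V}.$$

In every momentum sector, the lowest eigenvalue of $K$ obeys

$$
e({\bf k})\le e_*+C\delta R^{-2}.\tag{13}
$$

For a trial state, take a disc of area ${\cal V}$ with all spins up. Give the hole the Bessel wave function of the concentric disc whose radius is smaller by 10. In the cells within distance 10 of the disc, set all remaining spins down. Put the rest of the lattice in its own ground state, whose exchange energy is at most $E_0+\gamma{\cal V}+O(R\ell)$ by deleting bonds as above. This state satisfies the bound (13).

Now compare it with a nontrivial translate. Either the two hole supports are more than one step apart, or the down spins of the translate cover at least three sites of the original disc. In both cases the overlap and the matrix element of $K$ vanish. All momentum projections therefore have the same energy, proving (13).

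To state the converse information we introduce two families of projectors. The first is $\Pi_Q$, the projector on $S_{Q^\circ}\ge|Q^\circ|/4$. For the second, let $d$ be the sup-distance between cell centers and let ${\bf n}$ be one of the six axis directions. Then $P_{Q_0,{\bf n}}$ projects on the states with the hole in $Q_0$ and

$$
\sum_{d(Q,Q_0)\le\rho R}{\bf n}\cdot{\bf S}_Q\;-\sum_{\rho R<d(Q,Q_0)\le3\rho R}|{\bf n}\cdot{\bf S}_Q|\;\ge\;{\cal V}/10 .\tag{14}
$$

Thus ${\cal P}=\sum_{Q_0,{\bf n}}P_{Q_0,{\bf n}}$ detects a droplet that is uncompensated out to the distance $\rho R$. We shall prove the operator inequalities

$$
\ell^{-2}\sum_Q1_Q(1-\Pi_Q)\le C\,(K-e+\delta R^{-2}),\tag{15}
$$

$$
\tfrac14-{\cal P}\le C_1\rho^2R^2\,(K-e).\tag{16}
$$

We begin by localizing a normalized state [13]. Let $F_\alpha$ be real functions of commuting observables, with $\sum_\alpha F_\alpha^2=1$. Between joint eigenspaces $q$ and $q'$, the operator $\sum_\alpha F_\alpha KF_\alpha-K$ has the block

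$$-\tfrac12\sum_\alpha[F_\alpha(q)-F_\alpha(q')]^2K_{qq'}.$$

First we localize the hole to a box of side $b$, at a cost $O(b^{-2})$. Then, in every cell within distance $b$ of that box, we localize $S_Q/\ell^2$ and $S^z_Q/\ell^2$ to intervals of length $\nu$. A bond term changes at most four of these observables, each by at most $\ell^{-2}$. The second cost is therefore $O((1+Jb^2)\nu^{-2}\ell^{-4})$. By (5), the normalized pieces and their weights $w_\alpha$ satisfy

$$
\sum_\alpha w_\alpha\langle K\rangle_\alpha\le\langle K\rangle+C\delta R^{-2}.\tag{17}
$$

Fix one piece $\psi$. Each of the localized cells is either *good*, with $S_Q\ge(\frac12-2\delta)\ell^2$, or *bad*, with $S_Q\le(\frac12-\delta)\ell^2$. It also carries a number $m_Q$ with $|S_Q^z/\ell^2-m_Q|\le\nu$. For all other cells we set $m_Q=0$. Let $G$ be the union of the good cells, and define

$$v{\cal V}=|G|+\delta R^2,\qquad Y=\ell^2\sum_{\rm bad}m_Q^2 .$$

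Let $u>0$ be the ground state of $-\Delta+\kappa1_{G^c}$ on $\mathbb Z^2$, with eigenvalue $\lambda=\lambda(G)$. If $G$ is empty, take $u=1$. The Feynman–Kac formula gives $e^{-\kappa s}e^{s\Delta}u\le u\le e^{\kappa s}e^{s\Delta}u$. The parabolic Harnack inequality [14] gives $(e^{\ell^2\Delta}u)_x\le C(e^{2\ell^2\Delta}u)_y$ for $|x-y|=O(\ell)$. Since $\kappa\ell^2\le1$, we may use this $u$ in (10), with a constant independent of $c_0$.

Expanding $D_u$ and using the equation for $u$ gives

$$
D+\kappa\langle1_{G^c}\rangle=\lambda+D_u .\tag{18}
$$

By (11) and (10), $\kappa\langle1_{G^c}\rangle\le C\kappa M/\delta\le Cc_0D_u$. We fix $c_0$ so that this is at most $D_u/2$. Next we apply (7) to the localized cells, using (9) in good cells and (8) in bad ones. The errors $Jb^2/\ell$ and $J\nu^2b^2$ are below $\delta R^{-2}$, so

$$
\langle K\rangle_\alpha\ge\lambda+\tfrac12D_u+J(\gamma-C\delta)|G|+2JY-C\delta R^{-2}.\tag{19}
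$$

By (12), the first and third terms sum to at least $(1-C\delta)(v+v^{-1})\mu/{\cal V}-C\delta R^{-2}$. The argument applies to a box anywhere on the torus, so $e\ge e_*-C\delta R^{-2}$. Together with (13), this places every $e({\bf k})$ within $C\delta R^{-2}$ of $e$. With $\Theta=R^2(\langle K\rangle_\alpha-e)+\delta$, we also obtain

$$
\frac{(v-1)^2}{v}+\frac{Y}{R^2}+R^2D_u\le C\Theta .\tag{20}
$$

The left side of (15) commutes with all the localizing functions. In each piece its expectation is at most $CM/\ell^2\le CD_u$, by (11) and (10). Summing (20) over the pieces with the help of (17) proves (15).

For (16) we must show that the good cells point the same way. Consider a piece with $\Theta\le\Theta_0\rho^{-2}$. We choose the constant $\Theta_0$ so small that, by (20) and Cauchy–Schwarz, $\ell^2\sum|m_Q|\le{\cal V}/100$, where the sum runs over the bad cells within $4\rho R$ of any given point. Equations (19) and (20) also give $|v-1|\le C/\rho$ and $\lambda\le(1+C/\rho)\mu/{\cal V}$.

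Put $\phi_x=\|\psi_x\|$, so that $\sum|\nabla\phi|^2\le D$. Let $r_x$ be the maximum of $|m_Q-m_{Q(x)}|$ over $Q\subset Q(x)^+$. From (10), (11) and (20),

$$
\sum_x\phi_x^2r_x^2\le C(\ell^2D_u+\nu^2)\le\frac{C\ell^2}{\rho R^2}.\tag{21}
$$

Let $G'$ consist of the sites of $G$ with $r_x\le0.01$. By (18) and (21), the energy of $\phi$ for the operator $-\Delta+\kappa1_{G'^c}$ is at most $(1+C/\rho)\mu/{\cal V}$.

Let $\tilde m_x$ be the average of $m_{Q(y)}$ over a square of side $\ell$ around $x$, so that $|\nabla\tilde m|\le Cr_x/\ell$. Choose a partition $\sum_i\theta_i^2=1$ that is smooth in $x$ and in $\tilde m_x$. On the support of each $\theta_i$, let $x$ lie in a square of side $\rho R/2$ and $\tilde m_x$ in an interval of length $0.01$. By (21), the localization error for $\phi$ is $O(\rho^{-1}R^{-2})$. Applying (12) to each $\theta_i\phi$, with $G_i=G'\cap{\rm supp}\,\theta_i$, gives

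$$
\sum_i\frac{\|\theta_i\phi\|^2}{|G_i|+\delta R^2}\le\frac{1+C/\rho}{\cal V}.
$$

Every denominator is at most $v{\cal V}\le(1+C/\rho){\cal V}$. The indices with $|G_i|<0.99{\cal V}$ therefore have total weight $O(1/\rho)$.

Consequently, with probability $1-O(1/\rho)$, the hole position $x$ has $r_x\le0.01$ and lies in the support of some $\theta_i$ with $|G_i|\ge0.99{\cal V}$. In that case $0.99{\cal V}$ good sites lie in cells within $\rho R$ of $Q(x)$ whose $m_Q$ is within $0.03$ of $m_{Q(x)}$. At most $0.02{\cal V}$ other sites are good. Suppose in addition that $|S^z_{Q(x)}|\ge\ell^2/5$. For one of the choices ${\bf n}=\pm\hat z$, the left side of (14) is then at least

$$
(0.16\times0.99-0.011-0.01){\cal V}-C\nu\rho^2R^2>{\cal V}/10 .
$$

The pieces with $\Theta>\Theta_0\rho^{-2}$ are controlled by (17) and Markov's inequality. All these events commute with the localization, so in the original state

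$$
{\rm Prob}\big(|S^z_{Q(x)}|\ge\ell^2/5\big)\le\sum_{Q_0,\pm}\langle P_{Q_0,\pm\hat z}\rangle+\frac C\rho+C\rho^2\big(R^2\langle K-e\rangle+\delta\big).\tag{22}
$$

The same holds for the other two axes. The three left sides sum to at least $4(\langle|{\bf S}_{Q(x)}|^2\rangle/\ell^4-3/25)$. By (11), this is at least $0.52-CM-C\ell^{-2}$. Finally, (10) with $u=1$ gives $M\le C\ell^2(\langle K-e\rangle+R^{-2})$. Since $\rho^2\delta\to0$, Eq. (16) follows once $\rho_0$ is large.

We come to the dynamics. Let $K_*$ be the compression of $K$ to hole positions in $\Lambda_*$, and set

$$
\psi(s)=e^{-s(K_*-e)}\tilde c_{0\sigma}\Omega,\qquad B=\frac{c_1\rho}{\ln\rho},\qquad \tau=c_2B\rho^2R^4 .
$$

Here $c_1$ and $c_2$ are small constants, and $\tau\le R^5$. We claim that

$$
\langle\psi(s)|{\cal P}|\psi(s)\rangle\le e^{-cBR^2}\qquad(0\le s\le\tau),\tag{23}
$$

with $c$ independent of $c_2$ once $c_2$ is small.

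Spin conservation alone does not give (23), because a moving droplet can carry its spin away from the compensating spin. We therefore record every cell that the hole finds polarized. Let $V_Q=\ell^{-2}1_Q\Pi_Q$. For a set ${\cal T}$ of *marked* cells, let

$$K_{\cal T}=K_*-e+\sum_{Q\notin{\cal T}}V_Q\ge0 .$$

We apply Duhamel's formula repeatedly, marking each cell the first time its $V_Q$ acts:

$$
\psi(s)=\sum_{n=0}^{n_*}\sum_{Q_1,\dots,Q_n}\int ds_1\cdots ds_n\;
e^{-(s-s_n)K_{{\cal T}_n}}V_{Q_n}\cdots e^{-(s_2-s_1)K_{{\cal T}_1}}V_{Q_1}e^{-s_1K_\emptyset}\,\tilde c_{0\sigma}\Omega .\tag{24}
$$

The cells are distinct, the times are ordered, and ${\cal T}_j=\{Q_1,\dots,Q_j\}$. We stop at $n_*=\lceil BR^2/\ell^2\rceil$. In the terms with $n=n_*$, the leftmost factor is instead the contraction $e^{-(s-s_n)(K_*-e)}$.

Each term will be estimated with exponential weights [15] adapted to its own marked cells. Fix $Q_0$, ${\bf n}$ and a term with $n<n_*$. Tile the plane by boxes of side $\lfloor\zeta R\rfloor$, with a small constant $\zeta$ fixed below. Call a box *full* if at least half of it lies in cells of ${\cal T}_n$. There are at most $CB$ full boxes.

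For each integer $j$ with $\rho R\le j\ell\le2\rho R$, consider the square *corridor* of sites whose sup-distance from the center of $Q_0$ is within $\ell/100$ of $(j+\frac12)\ell$. These corridors run along cell boundaries. At most $CBR\ln\rho/\ell$ of them come within distance $R\ln\rho$ of a full box. For small $c_1$, at least half of the corridors therefore remain. Call their union $\Sigma$.

Let $h$ be the function of sup-distance that equals $B$ at the center and falls to zero by equal linear steps across the remaining corridors. Then $|\nabla h|\le CB/(\rho R)$, and $h$ is constant on the concentric square of side $0.97\ell$ in every cell. Put $W=\sum_yh_y\,{\bf n}\cdot{\bf S}_y$. Replacing $h$ by its core value in each cell changes $W$ by at most $CB\ell\rho R=o(BR^2)$. Hence (14) gives, for every vector $\xi$,

$$
\|P_{Q_0,{\bf n}}\xi\|\le e^{-B{\cal V}/20}\|e^W\xi\|.\tag{25}
$$

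For the terms with $n=n_*$ we take $W=0$ and leave $\Sigma$ empty.

Each marked cell receives a second weight. Let $f_Q$ equal 1 on $Q^\circ$ and fall linearly in sup-distance to zero at the edge of the concentric square of side $0.96\ell$. For a small constant $a$ and unit vectors ${\bf n}_j$, put

$$
W_j=a\sum_yf_{Q_j}(y)\,{\bf n}_j\cdot{\bf S}_y,\qquad g_j=e^{W_{j+1}+\dots+W_n}\,e^W .
$$

Thus $g_j$ carries a weight on each cell that is still to be marked. Uniformly in the directions, we shall show that

$$
\|g_je^{-sK_{{\cal T}_j}}g_j^{-1}\|\le e^{Cs/(\rho R)^2},\tag{26}
$$

$$
\|g_jV_{Q_j}\xi\|\le e^{-a\ell^2/5}\max_{{\bf n}_j}\|g_{j-1}\xi\|,\tag{27}
$$

$$
\|g_0\tilde c_{0\sigma}\Omega\|\le\exp\big[CB(\rho R)^{3/2}+Cn\ell^{3/2}\big].\tag{28}
$$

Consider (26) first. On every core, $g_j$ is the same complex spin rotation at all sites, so it commutes with every $V_Q$. On every bond, at most one of the profiles $h$ and $af_Q$ varies. Moreover, $e^W$ commutes with each bond term that touches the support of an $f_Q$.

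Conjugation by $g_j$ therefore multiplies the spin-transferring parts of a bond term by $e^{\pm q}$, where $q$ is at most the profile difference across the bond. In the Hermitian part these factors become $\cosh q=1+O(q^2)$. Writing ${\cal T}={\cal T}_j$, and ${\cal U}$ for the union of the unmarked cells, we get

$$
{\rm Re}\,(g_jK_{\cal T}g_j^{-1})\ge K_{\cal T}-\frac{Ca^2}{\ell^2}1_{\cal U}-\frac{CB^2}{\rho^2R^2}1_\Sigma-CJ(B^2+n).\tag{29}
$$

The last term is $o(\rho^{-2}R^{-2})$ by (5). For the first error, (15) and the definition of $V_Q$ give

$$
\ell^{-2}1_{\cal U}\le C(K_{\cal T}+\delta R^{-2}).\tag{30}
$$

For the second error, note that at least half of any box that is not full lies in ${\cal U}$. The Poincaré inequality for $\phi_x=\|\psi_x\|$ on such boxes, together with (6) and (30), yields

$$
(\zeta R)^{-2}1_{\rm not\ full}\le C(D+\ell^{-2}1_{\cal U})\le C(K_{\cal T}+R^{-2}),
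$$

where $C$ does not depend on $\zeta$. Now localize with $\theta=\frac12e^{-{\rm dist}(x,\Sigma)/R}$ and $(1-\theta^2)^{1/2}$. The error is at most $C\theta^2/R^2$, and the second piece has nonnegative energy. Hence

$$K_{\cal T}\ge\theta^2R^{-2}\big(c\,\zeta^{-2}1_{\rm not\ full}-C\big).$$

Fix $\zeta$ so that the bracket is at least 4 outside the full boxes. On the full boxes $\theta^2\le\rho^{-2}$, so

$$
R^{-2}1_\Sigma\le K_{\cal T}+C(\rho R)^{-2}.\tag{31}
$$

For small $a$ and $c_1$, Eqs. (30) and (31) bound the right side of (29) from below by $-C(\rho R)^{-2}$. This proves (26).

For (27), average $e^{2a{\bf n}_j\cdot{\bf S}_{Q^\circ}}$ over directions. On a multiplet of spin $S$ the result is a scalar, at least $e^{2aS}/(2S+1)$. The sites outside the core contribute at most $0.04a\ell^2$ to $|2W_j|$, while $|Q^\circ|/2>0.44\ell^2$. Therefore

$$
V_{Q_j}^2\le e^{-0.4a\ell^2}\int\frac{d{\bf n}_j}{4\pi}\,e^{2W_j}.
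$$

Taking the expectation in $g_j\xi$, and recalling that $g_j$ commutes with $V_{Q_j}$, gives (27).

For (28) we switch the weights on gradually, as in Herbst's argument [16]. Let $\xi=g\Omega$, first with $g=e^{zW}$ and then with $g=e^{z\sum_jW_j}e^W$, for $0\le z\le1$. In both stages $(gH_{\rm ex}g^{-1}-E_0)\xi=0$. The computation behind (29) then bounds the normalized expectation $\langle H_{\rm ex}-E_0\rangle_\xi$ by $CB^2$ in the first stage and by $C(B^2+n)$ in the second.

In the first stage, $\partial_z\ln\|\xi\|=\langle W\rangle_\xi$. The level sets of $h$ are squares $X$ of side $O(\rho R)$. For each of them, (7) and (8) give $\langle({\bf n}\cdot{\bf S}_X)^2\rangle_\xi\le C(\rho R)^3$. Thus $\langle W\rangle_\xi\le CB(\rho R)^{3/2}$.

In the second stage, the level sets are $n$ disjoint squares $X_j$ of side at most $\ell$. The same two inequalities give $\sum_j\langle({\bf n}_j\cdot{\bf S}_{X_j})^2\rangle_\xi\le Cn\ell^3$, and so $\sum_j\langle W_j\rangle_\xi\le Cn\ell^{3/2}$. Commuting $g_0$ past $\tilde c_{0\sigma}$ costs at most a factor $e^{B+a}$. This proves (28).

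We can now sum (24), applying (26) and (27) from left to right and ending with (28). Each mark brings a factor $e^{-a\ell^2/5+C\ell^{3/2}}$. The choice of its cell and time brings only a power of $R$. The propagators together contribute at most $e^{Cc_2BR^2}$. Using (25) for the terms with $n<n_*$, we find

$$
\|P_{Q_0,{\bf n}}\psi(s)\|\le e^{(Cc_2+o(1))BR^2}\left(2e^{-B{\cal V}/20}+e^{-aBR^2/6}\right).
$$

There are only $O(R^{12})$ choices of $Q_0$ and ${\bf n}$. Taking $c_2$ small proves (23).

It remains to convert this into a bound on $A({\bf k},\omega)$. Put $\Gamma=1/(4C_1\rho^2R^2)$. By (16),

$$\partial_s\|\psi(s)\|^2\le-2\Gamma\big(\|\psi(s)\|^2-4\langle\psi(s)|{\cal P}|\psi(s)\rangle\big).$$

Since $\Gamma\tau=c_2BR^2/(4C_1)$, Eq. (23) gives $\|\psi(\tau)\|^2\le5e^{-2\Gamma\tau}$ for small $c_2$.

To remove the restriction to $\Lambda_*$, expand $e^{-s(K-e)}$ in the hopping. By (6), the term with $m$ hops has norm at most $(4s)^m/m!$. For $s\le2\tau$, the terms with at least $m$ hops therefore sum to at most $e^{-m}$ whenever $m\ge R^6$. Replacing $K_*$ by $K$ thus changes $\psi(\tau)$ by at most $e^{-R^6}$. For the same reason, the sites $x\notin\Lambda_*$ contribute negligibly to the Fourier transform of $\langle\Omega|\tilde c^\dagger_{x\sigma}e^{-2\tau(K-e)}\tilde c_{0\sigma}|\Omega\rangle$, uniformly in $L$. Each of the other terms is bounded by the one with $x=0$, by Cauchy–Schwarz and translation invariance. Hence

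$$
\int A({\bf k},\omega)\,e^{-2\tau(\omega_0-\omega)}\,d\omega\le CR^{12}e^{-2\Gamma\tau}.\tag{32}
$$

Given $\eta$, choose $\rho$ so that $\eta R^{-2}=\Gamma/2$. We may assume $C_1\ge1$, so the stated range of $\eta$ puts $\rho$ in the range (5). By (32), the weight in the window is at most $CR^{12}e^{-\Gamma\tau}$, and $\Gamma\tau\ge cR^2\eta^{-1/2}/\ln(1/\eta)$. This is (3).

Finally, take $\eta=J^{1/36}=R^{-1/9}$. Since $\delta\ll\eta$, every $e({\bf k})$ lies in this window. Since $\frac12+\frac1{72}>0.51$, Eq. (4) follows.

The limits of the result should be noted. It is an asymptotic upper bound, and the proof gives no useful numerical value of $J_0$. It does not constrain the data of Refs. [2–4] at $J/t\approx0.3$, and it does not decide whether $Z_{\bf k}$ stays positive as $N\to\infty$. It does exclude any continuation of their trends, or of the Born power law, to $J\to0$. It also shows that on a large lattice the small-$J$ threshold is far weaker than the overlap with a classical Néel background would suggest.

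We do not expect the exponent in (4) to be optimal. Heuristically, moving the droplet a distance $\rho R$ costs an action $\rho R^2$. Finding its spin already spread over that distance in $\Omega$ costs $R^3/\rho$. These balance at $R^{5/2}$, which suggests $\ln(1/Z)\sim(t/J)^{5/8}$ up to logarithms. We have not proved this.

To conclude, we have bounded the near-threshold spectral function of the unmodified $t$–$J$ model at small $J/t$, at all momenta and on arbitrarily large lattices. The logarithm of the inverse quasiparticle weight exceeds the area of the polaron by at least a power of $t/J$, because the spin that compensates the polaron must be carried far away.

**References**

[1] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[2] P. W. Leung and R. J. Gooding, Phys. Rev. B **52**, R15711 (1995).

[3] M. Brunner, F. F. Assaad, and A. Muramatsu, Phys. Rev. B **62**, 15480 (2000).

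[4] A. S. Mishchenko, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. B **64**, 033101 (2001).

[5] G. Martínez and P. Horsch, Phys. Rev. B **44**, 317 (1991).

[6] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[7] S. R. White and I. Affleck, Phys. Rev. B **64**, 024411 (2001).

[8] N. Crawford, S. Ng, and S. Starr, *Emptiness formation probability*, arXiv:1410.3928.

[9] L. S. Levitov and A. V. Shytov, JETP Lett. **66**, 214 (1997).

[10] T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988). We use their ground-state inequality for a uniform field. Néel order is not needed.

[11] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).

[12] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 525 (1975).

[13] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[14] T. Delmotte, Rev. Mat. Iberoamericana **15**, 181 (1999).

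[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001), Chap. 5.
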